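\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Morse Index and Derivative-Free Methods]
{Morse Index and Optimal Efficiency\\ of Derivative-Free Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function of $n=p+q$ real variables with a critical point at which
the Hessian has $p$ positive and $q$ negative eigenvalues. The efficiency of an
iterative method for finding this point is the logarithm of its order of
convergence per value of $f$. We show that the largest possible efficiency is
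$(2+o(1))\log n/(p^2+q^2)$ as $n\to\infty$, uniformly in $p$ and $q$. The upper
bound holds for all deterministic methods with unlimited memory, even if any
value of $f$ may be exchanged for one partial derivative of bounded order.

In particular, for minimization the finite-difference Newton method with a
reused Hessian is asymptotically optimal. For saddle points with $p=q$ we
construct a method which is asymptotically twice as efficient as the best
method for minima.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth function of $n=p+q$ real variables. Let $\al$ be a critical
point of $f$ of type $(p,q)$, that is, the Hessian at $\al$ has $p$ positive and
$q$ negative eigenvalues. Suppose that we can compute values of $f$ and know a
point close to $\al$. A method has efficiency $E$ if its error after $t$ values
is roughly $\exp(-e^{Et})$, cf.\ \cite{O}. In this paper we show that the
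supremum of the efficiencies of all deterministic methods is
\begin{equation}\label{main formula}
\frac{2\log n}{p^2+q^2}\ \Bigl(1+O\Bigl(\frac{\log\log n}{\log n}\Bigr)\Bigr)\,,
\end{equation}
see Section \ref{sec efficiency}. Thus, for large $n$, about
$(p^2+q^2)\,(2\log n)^{-1}\log\log(1/\eps)$ values are necessary and sufficient
to find $\al$ with a very small error $\eps$.

The standard way to get a high efficiency is to compute a finite-difference
Hessian, at the cost of about $n^2/2$ values, and to use it in many Newton
steps, see \cite{S,B2}. This gives $(2+o(1))\log n/n^2$ for every type. By
\eqref{main formula}, nothing is asymptotically better for minima, while for
saddle points one can gain a factor of up to two.

\medskip
\noindent
{\bf Example.}
Let $p=q$ and $x,y\in\R^p$. Consider the function
$$
f(x,y)\ =\ \langle x,y\rangle+\tfrac12\langle Cy,y\rangle
+\langle a,x\rangle+\langle b,y\rangle\,,
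$$
where the symmetric matrix $C$ and the vectors $a,b$ are unknown. Starting at
any point, replace $y$ by $y-\nabla_xf$, and then replace $x$ by $x-\nabla_yf$.
The result is the critical point. It is found from $n$ partial derivatives, and
the $p(p+1)/2$ entries of $C$ are never determined.

This works because the Hessian vanishes on a subspace of dimension $p$. In
Section \ref{sec method} we build such a subspace for an arbitrary saddle point,
one vector at a time, and leave $pq$ entries of the Hessian unmeasured. A
definite form has no isotropic vectors. In Sections \ref{sec perturbations} and
\ref{sec slow} we use this fact to show that almost all of the entries in a
positive and a negative diagonal block have to be paid for.

\bigskip

Optimal orders of convergence have been studied mostly for one equation in one
unknown. Brent, Winograd, and Wolfe \cite{BWW} found the optimal order of
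methods with memory that use one new point at each step. The conjecture of Kung
and Traub \cite{KT} on methods without memory was proved by Colbrook \cite{C}
and extended to systems in \cite{CM}. These bounds do not improve as the
dimension grows. The question of how the optimal efficiency depends on the
dimension goes back to Brent's work on systems of equations \cite{B1,B2}. For
linear systems there is a quadratic lower bound on the number of scalar
products, due to Rabin \cite{R}. Lower bounds for gradient-free convex and
convex-concave problems, such as \cite{D}, concern global complexity. A
linearly convergent derivative-free search for saddle points is given in
\cite{DSZZ}. We know of no earlier determination of the optimal efficiency of
derivative-free minimization in high dimension, even up to a constant factor,
and of no earlier method which beats the constant $2$ at saddle points.

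Our method combines the successive elimination of Brown \cite{Br} and Brent
\cite{B2} with the antitriangular form of a symmetric matrix, see \cite{MV}. In
the upper bound, the device of preserving old answers by a polynomial factor is
taken from \cite{BWW,C}. Formula \eqref{main formula} is asymptotic: we do not
find the optimal efficiency for a fixed $n$, and we do not treat randomized
methods.

\bigskip

Section \ref{sec methods} contains the definitions and the main theorem. In
Section \ref{sec method} we construct the method. In Section
\ref{sec perturbations} we show how to answer a block of about $(p^2+q^2)/2$
questions without revealing the critical point. In Section \ref{sec slow} we
join the blocks into one entire function. A statement from linear algebra is
proved in the appendix, Section \ref{appendix}.

\section{Methods and their efficiency}\label{sec methods}

\subsection{Methods}
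Let $s$ be a nonnegative integer. {\it An evaluation of class $s$} is a
functional
$$
\la(f)\ =\ \sum_{|\beta|\le s}c_\beta\,\partial^\beta f(z)\,,
\qquad z\in\R^n,\quad c_\beta\in\R\,.
$$
The point $z$ is called {\it the node} of $\la$. An evaluation of class $0$
amounts to one value of $f$.

{\it A method of class $s$} is given {\it an input} $(x_0,h_0)$, consisting of a
point $x_0\in\R^n$ and a bound $h_0>0$ for its error. For $t=1,2,\dots$, the
method chooses an evaluation $\la_t$ of class $s$, receives {\it the answer}
$\la_t(f)$, and names {\it an approximation} $x_t\in\R^n$. Each choice is an
arbitrary function of the input and of the answers received so far. No
continuity is assumed, and arithmetic is exact. If a choice is undefined for
some list of answers, we define it arbitrarily.

\subsection{Efficiency}\label{sec efficiency}
We say that a method {\it has efficiency $E$ for the type $(p,q)$} if for every
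real analytic function $f$ with a critical point $\al$ of this type there is
$h_*>0$ with the following property. For every input with
$|x_0-\al|\le h_0\le h_*$, all nodes lie in the domain of $f$ and
\begin{equation}\label{eff}
\liminf_{t\to\infty}\ \frac1t\,\log\log\frac1{|x_t-\al|}\ \ge\ E\,.
\end{equation}
The double logarithm is $+\infty$ if $x_t=\al$, and is $-\infty$ if
$|x_t-\al|\ge1$. Inequality \eqref{eff} says that the $R$-order of convergence
per evaluation is at least $e^E$.

Denote by $E_s(p,q)$ the supremum of the efficiencies of all methods of class
$s$ for the type $(p,q)$. Clearly, $E_0(p,q)\le E_s(p,q)$. Set
$$
n\ =\ p+q\,,\qquad d\ =\ (p^2+q^2)/2\,.
$$
Then $n^2/4\le d\le n^2/2$.

\begin{theorem}\label{main thm}
${}$
\begin{enumerate}
\item[(i)] For all $p,q$ and every integer $k\ge2$, we have
$$
E_0(p,q)\ \ge\ \frac{\log k}{d+2nk+4n+1}\ .
$$
\item[(ii)] There are absolute constants $C,n_0$ such that for $n\ge n_0$ and
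all $s$, we have
$$
E_s(p,q)\ \le\ \Bigl(1+\frac C{\log n}\Bigr)\,
\frac{\log\bigl(C(s+1)\,n\log n\bigr)}{d}\ .
$$
\end{enumerate}
\end{theorem}

Taking $k=\lceil n/\log n\rceil$, we obtain

\begin{cor}
For fixed $s$ and $n\to\infty$, the number $E_s(p,q)$ is given by
\eqref{main formula}, uniformly in $p$ and $q$. In particular,
$$
E_s(n,0)\ \sim\ \frac{2\log n}{n^2}\,,\qquad
E_s(n/2,n/2)\ \sim\ \frac{4\log n}{n^2}\ .
$$
\end{cor}

Part (i) is proved in Section \ref{sec method}, and part (ii) in Section
\ref{sec slow}.

\section{Antitriangular method}\label{sec method}

Replacing $f$ by $-f$ if necessary, we assume in this section that $p\ge q$. It
suffices here that $f$ is three times continuously differentiable. Denote by $H$
the Hessian of $f$ at $\al$, considered as a bilinear form. Fix $k\ge2$. The
constants in the estimates depend only on $f,\al$, and $k$.

\subsection{Differences}
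Let $(x,h)$ be a pair with $|x-\al|\le h$, where $h>0$ is small. Set
$$
\phi(y,v)\ =\ \frac{f(y+h^{k+1}v)-f(y)}{h^{k+1}}\ .
$$
For $y$ near $\al$ and bounded $v$, we have
$\phi(y,v)=\partial_vf(y)+O(h^{k+1})$. Let $g$ be the vector whose coordinates
are the numbers $\phi(x,v)$, where $v$ runs through the standard basis. It costs
$n+1$ values of $f$. Set
$$
[u,v]\ =\ h^{-1}\bigl(\phi(x+hu,v)-\langle g,v\rangle\bigr)\,.
$$
By Taylor's formula, for bounded $u,v$ we have
\begin{equation}\label{bracket}
[u,v]\ =\ H(u,v)+O(h)\,.
\end{equation}
Once $g$ is known, the numbers $[u,v_1],\dots,[u,v_l]$ cost $l+1$ values.

\subsection{Reference basis}
Define an involution $\sigma$ of $\{1,\dots,n\}$ by $\sigma(i)=i$ for
$q<i\le p$, and $\sigma(i)=n+1-i$ otherwise. The symmetric matrix
$(\delta_{l,\sigma(i)})$ has type $(p,q)$.

The following is done only once, with the input $(x_0,h_0)$. Measure $[u,v]$ for
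all pairs of standard basis vectors and symmetrize. This gives a form
$\tilde H=H+O(h_0)$. Take an orthonormal basis of its eigenvectors and rescale
them to make $\tilde H(e,e)=\pm1$. Replace each of $q$ disjoint pairs $e_+,e_-$
of a positive and a negative vector by $(e_+\pm e_-)/\sqrt2$. After reordering,
we get a basis $e_1,\dots,e_n$ with $\tilde H(e_i,e_l)=\delta_{l,\sigma(i)}$.
This basis and its dual are bounded independently of the input, so
\begin{equation}\label{reference}
H(e_i,e_l)\ =\ \delta_{l,\sigma(i)}+O(h_0)\,.
\end{equation}

\subsection{Elimination}
Let $|x-\al|\le h\le h_0$. Start with $b_l=e_l$, $l=1,\dots,n$. For
$i=1,\dots,q$, set $i'=n+1-i$ and perform two steps.
\begin{enumerate}
\item[(a)] Replace $b_i$ by $b_i+\theta b_{i'}$, where $\theta$ is the root near
zero of the equation
$$
[b_i,b_i]+2\theta\,[b_i,b_{i'}]+\theta^2\,[b_{i'},b_{i'}]\ =\ 0\,.
$$
\item[(b)] Measure $\mu_l=[b_i,b_l]$ for $i<l\le i'$. Replace $b_{i'}$ by
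$b_{i'}/\mu_{i'}$. Then replace $b_l$ by $b_l-\mu_lb_{i'}$ for $i<l<i'$.
\end{enumerate}
After that, for $i=q+1,\dots,p$, perform one step.
\begin{enumerate}
\item[(c)] Measure $\mu_l=[b_i,b_l]$ for $i\le l\le p$. Replace $b_l$ by
$b_l-(\mu_l/\mu_i)\,b_i$ for $i<l\le p$. Then replace $b_i$ by
$b_i/\sqrt{\mu_i}$.
\end{enumerate}
Denote by $b_1^*,\dots,b_n^*$ the result of the same procedure with $H$ in place
of $[\,\cdot\,,\cdot\,]$.

\begin{lem}\label{elimination}
Let $h_0$ be small enough. Then
\begin{enumerate}
\item[(i)] both procedures are well defined and produce bounded bases with
$b_l=b_l^*+O(h)$;
\item[(ii)] $H(b_i^*,b^*_{\sigma(i)})=1$ for all $i$, and
$H(b_i^*,b^*_{\sigma(l)})=0$ for $i<l$;
\item[(iii)] the computation of $g,b_1,\dots,b_n$ costs at most $d+4n+1$ values
of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
If the error terms in \eqref{bracket} and \eqref{reference} vanish, then no step
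changes the basis. Each step depends analytically on the vectors and on the
measured numbers near these reference values. For step (a) this follows from the
implicit function theorem, since the reference equation is $2\theta=0$. Now (i)
follows from \eqref{bracket} and \eqref{reference} by induction on the number of
steps.

Consider the exact procedure. After steps (a), (b) with index $i$, the vector
$b_i$ is $H$-orthogonal to $b_i,\dots,b_{n-i}$, and $H(b_i,b_{n+1-i})=1$. Later
steps only replace $b_{i+1},\dots,b_{n-i}$ by their linear combinations. Hence
\begin{equation}\label{anti}
H(b_i^*,b_l^*)=0\qquad\text{if}\quad \min(i,l)\le q\ \ \text{and}\ \ i+l\le n\,.
\end{equation}
Steps (c) make $b^*_{q+1},\dots,b^*_p$ orthonormal. If $i<l$, then either the
pair $(i,\sigma(l))$ satisfies the conditions in \eqref{anti}, or
$q<i<l\le p$. This proves (ii).

Step (a) costs $5$ values, step (b) costs $n+2-2i$, and step (c) costs $p+2-i$.
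Together with $g$, the total is
$$
n+1+pq+6q+\tfrac12(p-q)^2+\tfrac32(p-q)\ =\ d+n+1+\tfrac32p+\tfrac92q\,.
$$
Since $q\le p$, this gives (iii).
\end{proof}

\subsection{Sweeps}
{\it A sweep} changes a point $y$ by the $n$ successive substitutions
\begin{equation}\label{sweep}
y\ \mapsto\ y-\phi(y,b_i)\,b_{\sigma(i)}\,,\qquad i=1,\dots,n\,.
\end{equation}
It costs $2n$ values of $f$.

\begin{lem}\label{lem sweep}
If $|y-\al|=O(h)$, then the result $y'$ of a sweep satisfies
$|y'-\al|=O(h\,|y-\al|+h^{k+1})$.
\end{lem}

\begin{proof}
Set $\xi=y-\al$ and $\Pi_i\xi=\xi-H(b_i^*,\xi)\,b^*_{\sigma(i)}$. We have
$\phi(y,b_i)=H(b_i,\xi)+O(|\xi|^2+h^{k+1})$. By part (i) of Lemma
\ref{elimination}, the $i$-th substitution sends $\xi$ to
$\Pi_i\xi+O(h|\xi|+h^{k+1})$. By part (ii) and induction on $i$, the vector
$\Pi_i\cdots\Pi_1\xi$ is $H$-orthogonal to $b_1^*,\dots,b_i^*$. Therefore
$\Pi_n\cdots\Pi_1=0$.
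\end{proof}

{\it Proof of part (i) of Theorem \ref{main thm}.}
Given $(x,h)$, compute $b_1,\dots,b_n$ and apply $k$ sweeps to $x$. By Lemma
\ref{lem sweep}, the result $x'$ satisfies $|x'-\al|=O(h^{k+1})$. So
$|x'-\al|\le h^k$ if $h_0$ is small enough. Repeat this cycle with the pair
$(x',h^k)$, and so on, always naming the result of the last complete cycle as
the approximation. After $l$ cycles the error is at most $h_0^{k^l}$. A cycle
costs at most $d+2nk+4n+1$ values, and the cost of the reference basis does not
affect \eqref{eff}.
\hfill$\square$

\medskip
\noindent
{\bf Remark.} The entries of the Hessian left undetermined by the elimination
correspond to a space of dimension $pq$ of nilpotent $H$-symmetric operators. By
\cite{SP}, this is the largest possible dimension of such a space. That result
explains the number $d$, but we do not use it.

\section{Perturbations preserving the answers}\label{sec perturbations}

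\subsection{Spaces of symmetric matrices}
For a vector space $K$ of $n\times n$ matrices and $v\in\R^n$, write
$Kv=\{Mv\ |\ M\in K\}$. Let $j,r$ be positive integers. Set
$$
\Delta\ =\ 3n^2/j+5jn\,.
$$
For $i=0,\dots,r-1$, let $K_i''\subset K_i'\subset K_i$ be vector spaces of real
symmetric $n\times n$ matrices such that
\begin{equation}\label{codims}
K_0\supset\dots\supset K_{r-1}\,,\qquad
\dim K_i/K_i'\le n+1\,,\qquad \dim K_i'/K_i''\le j\,.
\end{equation}

\begin{prop}\label{prop matrices}
Set $U_0=\R^n$ and $U_{i+1}=K_i''v_i$, where $v_i\in U_i$ is a vector at which
$\dim K_i'v$ attains its maximum over $v\in U_i$. If $\dim K_{r-1}>\Delta$, then
$\dim U_r\ge j$.
\end{prop}

The proof is given in Section \ref{appendix}.

\subsection{Parameters}\label{sec parameters}
Let $J$ be the diagonal matrix with $p$ entries $1$ and $q$ entries $-1$. Let
$S$ be the space of symmetric matrices commuting with $J$. For $M\in S$, the
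matrix $JM$ is symmetric too. We have $\dim S=d+n/2$. From now on we set
$$
j=\Bigl\lceil\frac n{\log n}\Bigr\rceil\,,\qquad
r=\Bigl\lfloor\frac{\dim S-\Delta}j\Bigr\rfloor\,,\qquad
m=rj\,,\qquad \Lambda=(9r+13)(s+1)\,.
$$
Since $\Delta=O(n^2/\log n)$ and $d\ge n^2/4$, we have
\begin{equation}\label{sizes}
m=d\,\bigl(1+O(1/\log n)\bigr)\,,\qquad \Lambda=O\bigl((s+1)\,n\log n\bigr)
\end{equation}
with absolute constants. We assume that $n$ is so large that
\begin{equation}\label{large n}
r\ge1\,,\qquad \binom{j+3}3>2m\,.
\end{equation}
The numbers $p,q,s$ are now fixed.

\subsection{Functions close to a quadratic form}
For a real power series $g=\sum g_\beta x^\beta$, set
$\|g\|=\sum|g_\beta|\,2^{|\beta|}$. This norm is submultiplicative. Let $B$ be
the closed unit ball in $\R^n$. There is $c=c(n)\ge1$ such that the first,
second, and third differentials of $g$ have norm at most $c\,\|g\|$ on $B$.

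Set $f_\circ(x)=\frac12\langle Jx,x\rangle$. Let $\F$ be the set of all $f$ with
$\|f-f_\circ\|\le1/(4c)$, and let $\F'$ be the set of all $f$ with
$\|f-f_\circ\|\le1/(8c)$.

\begin{lem}\label{critical}
A function $f\in\F$ has exactly one critical point $a(f)$ in $B$. It has type
$(p,q)$, and $|a(f)|\le1/4$. If also $f+g\in\F$, then
\begin{equation}\label{shift}
a(f+g)-a(f)\ =\ -\,\bar H^{-1}\,\nabla g(a(f))\,,
\end{equation}
where $\bar H$ is the mean of the Hessian of $f+g$ over the segment joining the
two critical points. Moreover, $\bar H^{-1}$ has norm at most $4/3$.
\end{lem}

\begin{proof}
The critical points are the fixed points of the map
$x\mapsto-J\nabla(f-f_\circ)(x)$. On $B$ this map is bounded by $1/4$ and has
Lipschitz constant at most $1/4$. The Hessian of a function from $\F$ differs
from $J$ on $B$ by at most $1/4$ in norm. To get \eqref{shift}, integrate the
Hessian of $f+g$ along the segment.
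\end{proof}

\subsection{One block of evaluations}

\begin{prop}\label{block}
There is $\eps_*\in(0,1/2]$ with the following property. Let
$0<\eps\le\eps_*$. Let $f\in\F'$ and $w$ be polynomials such that $\|w\|\le1$
and $|w(a(f))|\ge\eps$. Fix a method of class $s$ and its input. Then there are
polynomials $Q,P$ with
$$
\deg Q\le2\,,\qquad\|Q\|\le\eps\,,\qquad\deg P\le3\,,\qquad\|P\|\le1\,,
$$
such that $\tilde f=f+wQ$ belongs to $\F$ and
\begin{enumerate}
\item[(i)] $P$ vanishes at the first $m$ nodes and at the approximations
$x_1,\dots,x_m$ of the method applied to $\tilde f$;
\item[(ii)] $|a(\tilde f)-a(f)|\le\eps^2$;
\item[(iii)] $|(wP^{s+1})(a(\tilde f))|\ge\eps^\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume the contrary. Then there is a sequence of counterexamples, each
consisting of $\eps,f,w$, a method, and an input, along which $\eps\to0$. We
will pass to a subsequence finitely many times and construct $Q,P$ for all its
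sufficiently late members. The index of the sequence is omitted. Limits and the
symbols $O$, $o$ refer to this sequence.

We may assume that the Hessians of $f$ at $a(f)$ converge. The limit has type
$(p,q)$. Choose linear coordinates, the same for all members, in which the limit
is $J$. The linear algebra below is done in these coordinates. The norm
$\|\cdot\|$ keeps its meaning, and only the constants in the estimates are
affected. Set
$$
f_0=f\,,\qquad a_0=a(f)\,,\qquad W=w/w(a_0)\,,\qquad\delta=\eps^3\,.
$$
Then $\|W\|\le1/\eps$. For $M\in S$ and $a\in\R^n$, set
$$
Q_{M,a}(x)\ =\ \tfrac12\,\langle JM(x-a),x-a\rangle\,.
$$

{\it The moves.}
For $i=0,\dots,r$, we construct a polynomial $Q_i$ of degree at most $2$ with
$\|Q_i\|=O(1)$, and set
$$
f_{i+1}=f_i+\delta\,WQ_i\,,\qquad a_{i+1}=a(f_{i+1})\,.
$$
Since $\|\delta WQ_i\|=O(\eps^2)$, all $f_i$ eventually lie in $\F$. By Lemma
\ref{critical}, $a_i-a_0\to0$. The third differentials of $f_i$ are bounded on
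$B$, so the matrix $\bar H$ in \eqref{shift} tends to $J$. Hence
\begin{equation}\label{move}
a_{i+1}-a_i\ =\ -\,\delta\,(J+o(1))\,\nabla(WQ_i)(a_i)\,.
\end{equation}
We will ensure two properties.
\begin{enumerate}
\item[(A)] $a_{i+1}-a_i=\delta^{i+1}(v_i+o(1))$, where the vector $v_i$ is the
same for all members of the sequence.
\item[(B)] The first $ij$ evaluations made by the method on $f_i$ annihilate
$wQ_i$.
\end{enumerate}
By (B), the first $ij$ evaluations, answers, and approximations are the same for
$f_i,f_{i+1},\dots,f_{r+1}$. So we may denote these evaluations by
$\la_1,\dots,\la_{ij}$ without specifying the function. By (A), we have
$a_i-a_0=O(\delta)$, and therefore
\begin{equation}\label{W}
W(a_i)=1+O(\eps^2)\,,\qquad \nabla W(a_i)=O(1/\eps)\,.
\end{equation}

Along with the moves we construct subspaces $U_i\subset\R^n$ such that {\it
every} vector of $U_i$ can be realized as $v_i$ in (A), (B). We begin with
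$U_0=\R^n$. A vector $v\in U_0$ is realized by $Q_0=-\langle Jv,x-a_0\rangle$.
Indeed, (A) follows from \eqref{move}, and (B) is empty.

\medskip

{\it The inductive step.}
Let $i<r$, and suppose that $f_i$ and $U_i$ have been constructed. Call a
polynomial $R$ {\it invisible} if $\la_t(wR)=0$ for $t\le ij$. Define subspaces
of $S$ by
\begin{align*}
\K_i\ &=\ \{M\ |\ Q_{M,0}+\ell\ \text{ is invisible for some affine function }\ell\}\,,\\
\K_i'\ &=\ \{M\ |\ Q_{M,a_i}\ \text{ is invisible}\}\,.
\end{align*}
Then $\K_i'\subset\K_i$ and $\dim\K_i'\ge\dim S-ij$. Also $\K_i\subset\K_{i-1}$
if $i\ge1$. The space of invisible polynomials of the form $Q_{M,0}+\ell$ maps
onto $\K_i$. Those of them which vanish at $a_i$ together with their gradient
form a subspace of codimension at most $n+1$, and this subspace maps onto
$\K_i'$. Hence $\dim\K_i/\K_i'\le n+1$.

Pass to a subsequence along which $\K_i,\K_i'$ have constant dimensions and
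converge in the Grassmannians to spaces $K_i,K_i'$. Choose $v_i\in U_i$
maximizing $\dim K_i'v_i$, and realize it by a move. This defines $f_{i+1}$ and
the next $j$ evaluations. Set
$$
\K_i''\ =\ \{M\in\K_i'\ |\ \la_t(wQ_{M,a_i})=0\ \text{ for }\ ij<t\le(i+1)j\}\,.
$$
Pass to a subsequence along which $\K_i''$ converges in a Grassmannian to a space
$K_i''$. Set $U_{i+1}=K_i''v_i$.

Let us realize a vector $Mv_i\in U_{i+1}$, where $M\in K_i''$. Choose
$M'\in\K_i''$ with $M'\to M$, and take $Q_{i+1}=-Q_{M',a_i}$. Property (B) holds
by the definition of $\K_i''$. By (A) for the index $i$ and by \eqref{W},
$$
\nabla(WQ_{i+1})(a_{i+1})\ =\ -\,\delta^{i+1}\bigl(JMv_i+o(1)\bigr)
+O(\delta^{2i+2}/\eps)\,.
$$
The last term is $o(\delta^{i+1})$. Since $J^2=1$, formula \eqref{move} gives
$a_{i+2}-a_{i+1}=\delta^{i+2}(Mv_i+o(1))$, as required.

\medskip

{\it The last move.}
Inclusions and dimensions are preserved in the limit, so the spaces
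$K_i,K_i',K_i''$ satisfy \eqref{codims}. Moreover,
$\dim K_{r-1}\ge\dim S-(r-1)j>\Delta$. By Proposition \ref{prop matrices}, $U_r$
contains a subspace $U$ of dimension $j$. Fix a linear projection
$\pi:\R^n\to U$, and set $\gamma=\delta^{r+1}$.

Let $z$ run through the first $m$ nodes and the approximations $x_1,\dots,x_m$
of the method applied to $f_r$. By \eqref{large n}, there is a nonzero
polynomial $R$ on $U$ of degree at most $3$ which vanishes at all points
$\pi(z-a_r)/\gamma$. Normalize it in a fixed norm, and pass to a subsequence
along which $R\to R_\infty\ne0$. Choose $v_r\in U$ with $R_\infty(v_r)\ne0$, and
realize it by the last move. Set
$$
Q=\frac{\delta}{w(a_0)}\,\sum_{i=0}^rQ_i\,,\qquad
P(x)=\eps\,\gamma^3\,R\bigl(\pi(x-a_r)/\gamma\bigr)\,.
$$
Then $\tilde f=f_{r+1}$, \ $\|Q\|=O(\eps^2)$, and $\|P\|=O(\eps)$. Part (i)
follows from (B). Part (ii) holds for late members, since
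$a_{r+1}-a_0=O(\eps^3)$. By (A),
$$
P(a_{r+1})\ =\ \eps^{9r+10}\,\bigl(R_\infty(v_r)+o(1)\bigr)\,.
$$
So eventually $|P(a_{r+1})|\ge\eps^{9r+11}$, while $|w(a_{r+1})|\ge\eps^2$ by
\eqref{W}. This gives (iii), and we have reached a contradiction.
\end{proof}

\section{A function with slow convergence}\label{sec slow}

The number $h_*$ in the definition of efficiency may depend on the function.
Therefore we need one function which is bad for a whole sequence of inputs.

\begin{theorem}\label{slow}
Assume \eqref{large n}. For every method of class $s$, there are an entire
function $f\in\F$, with critical point $\al=a(f)$, and inputs
$(x_0^{(l)},h_0^{(l)})$, $l=1,2,\dots$, such that
\begin{enumerate}
\item[(i)] $|x_0^{(l)}-\al|\le h_0^{(l)}$ for all $l$, and $h_0^{(l)}\to0$ as
$l\to\infty$;
\item[(ii)] for every $l$, the approximations $x_t^{(l)}$ obtained from the
$l$-th input satisfy
$$
\liminf_{t\to\infty}\ \frac1t\,\log\log\frac1{|x_t^{(l)}-\al|}\ \le\
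\frac{\log\Lambda}m\ .
$$
\end{enumerate}
\end{theorem}

\begin{cor}
We have $E_s(p,q)\le(\log\Lambda)/m$.
\end{cor}

Together with \eqref{sizes}, the corollary gives part (ii) of Theorem
\ref{main thm}.

\medskip

{\it Proof of the theorem.}
Partition the positive integers into sets $I_1,I_2,\dots$, each of upper density
one. For instance, cut them into consecutive intervals of rapidly growing
lengths, and give infinitely many intervals to each $l$. The construction
proceeds in stages $k=1,2,\dots$. At a stage $k\in I_l$ we answer the next $m$
evaluations of the $l$-th run of the method.

Set $\eps_1=\min(\eps_*,1/(16c))$ and $\eps_{k+1}=\eps_k^\Lambda$. Begin with
$f_1=f_\circ$ and $w_1=1$. Before stage $k$ we have polynomials $f_k,w_k$ such
that
$$
\|f_k-f_\circ\|\le\eps_1+\dots+\eps_{k-1}\,,\qquad
\|w_k\|\le1\,,\qquad|w_k(a(f_k))|\ge\eps_k\,.
$$
All answers given so far agree with $f_k$. The polynomial $w_k$ vanishes to
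order at least $s+1$ at all nodes and approximations produced so far. Notice
that $f_k\in\F'$, since $\sum\eps_k\le2\eps_1$.

Let $k\in I_l$. If $k$ is the first element of $I_l$, start the $l$-th run with
the input $(a(f_k),2\eps_k^2)$. Once its earlier answers are fixed, the
continuation of the run is again a method of class $s$. Apply Proposition
\ref{block} to this method and to $\eps_k,f_k,w_k$. With the resulting
polynomials $Q_k,P_k$, set
$$
f_{k+1}=f_k+w_kQ_k\,,\qquad w_{k+1}=w_kP_k^{s+1}\,.
$$
The term $w_kQ_k$ does not change any earlier answer of any run. So all the
listed properties hold before stage $k+1$.

We have $\|w_kQ_k\|\le\eps_k$ and $\deg(w_kQ_k)\le3(s+1)k$. Since $\eps_k$
decreases doubly exponentially, the polynomials $f_k$ converge, in norm and
uniformly on compact subsets of $\C^n$, to an entire function $f\in\F'$. Their
derivatives converge too, so all answers agree with $f$. Hence the runs we have
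constructed are the runs of the method on $f$. By Lemma \ref{critical},
$a(f_k)\to\al$. By part (ii) of Proposition \ref{block},
\begin{equation}\label{tail}
|a(f_k)-\al|\ \le\ 2\eps_k^2\,.
\end{equation}
This proves (i), because the first element of $I_l$ tends to infinity with $l$.

Let $x$ be an approximation produced at one of the stages $1,\dots,k$. Then
$w_{k+1}(x)=0$, while $|w_{k+1}(a(f_{k+1}))|\ge\eps_{k+1}$. If $x\in B$, this
gives $|x-a(f_{k+1})|\ge\eps_{k+1}/c$, and by \eqref{tail},
\begin{equation}\label{error}
|x-\al|\ \ge\ \eps_{k+1}/c-2\eps_{k+1}^2\ \ge\ \eps_{k+1}^2\ =\
\eps_1^{2\Lambda^k}\,.
\end{equation}
If $x\notin B$, then $|x-\al|\ge3/4$, and the same lower bound holds.

During the first $k$ stages the $l$-th run makes
$t=m\,|I_l\cap\{1,\dots,k\}|$ evaluations. By \eqref{error},
$$
\log\log\frac1{|x_t^{(l)}-\al|}\ \le\ k\log\Lambda+O(1)\,.
$$
Since $I_l$ has upper density one, $t/k\to m$ along a subsequence. This proves
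(ii).
\hfill$\square$

\medskip
\noindent
{\bf Remark.} If all stages are given to one run, then \eqref{error} yields
$|x_t-\al|\ge\eps_1^{2\Lambda^{\lceil t/m\rceil}}$ for {\it every} $t\ge1$.

\section{Appendix: Proof of Proposition \ref{prop matrices}}\label{appendix}

The following lemma is a standard tool in the study of spaces of matrices of
bounded rank, cf.\ \cite{F}.

\begin{lem}\label{tangent}
Let $K'$ be a vector space of $n\times n$ matrices and $U$ a subspace of $\R^n$.
Let $v\in U$ maximize $\dim K'v$. If $M\in K'$ and $Mv=0$, then
$MU\subset K'v$.
\end{lem}

\begin{proof}
Choose $M_1,\dots,M_l\in K'$ such that $M_1v,\dots,M_lv$ is a basis of $K'v$.
Assume that $Mu\notin K'v$ for some $u\in U$. For small $\tau\ne0$, the vectors
$M_1(v+\tau u),\dots,M_l(v+\tau u)$ and $\tau^{-1}M(v+\tau u)=Mu$ are linearly
independent. This contradicts the choice of $v$.
\end{proof}

We use the notation of Proposition \ref{prop matrices}. Orthogonal complements
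are taken with respect to the Euclidean scalar product. Set
$$
K=K_{r-1}\,,\qquad Z_i=U_i^\perp\,,\qquad T_i=(K_i'v_i)^\perp\,.
$$
By \eqref{codims}, $T_i$ is a subspace of $Z_{i+1}$ of codimension at most $j$.

Define subspaces $Y_0\subset Y_1\subset\dots\subset Y_r$ of $\R^n$ as follows.
Set $Y_0=0$. If $\dim(T_i+Y_i)/Y_i\le j$, set $Y_{i+1}=Y_i$. Otherwise, set
$Y_{i+1}=Y_i+T_i$. In both cases $\dim(T_i+Y_{i+1})/Y_{i+1}\le j$. Since
$Z_0=0$, we get
\begin{equation}\label{ZY}
\dim\,(Z_i+Y_i)/Y_i\ \le\ 2j\,,\qquad i=0,\dots,r\,.
\end{equation}
For a subspace $Y\subset\R^n$, set $K(Y)=\{M\in K\ |\ MY=0\}$.

\begin{lem}\label{loss}
If $Y_{i+1}\ne Y_i$, then
$$
\dim K(Y_i)-\dim K(Y_{i+1})\ \le\ 2n+1+2j\,\dim Y_{i+1}/Y_i\,.
$$
\end{lem}

\begin{proof}
Let $L$ be the space of all $M\in K(Y_i)\cap K_i'$ with $Mv_i=0$. Since
$K\subset K_i$, the codimension of $L$ in $K(Y_i)$ is at most $(n+1)+n$.

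Let $M\in L$ and $y\in T_i$. By Lemma \ref{tangent}, $MU_i$ is orthogonal to
$y$. Since $M$ is symmetric, $My$ is orthogonal to $U_i$. Since $MY_i=0$, the
vector $My$ is orthogonal to $Y_i$ too. Thus every $M\in L$ induces a linear map
$$
Y_{i+1}/Y_i\ \to\ Z_i\cap Y_i^\perp\,.
$$
The scalar product is definite, so $Z_i\cap Y_i^\perp$ meets $Y_i$ only in zero.
By \eqref{ZY}, its dimension is at most $2j$. Hence the induced map vanishes on
a subspace of $L$ of codimension at most $2j\dim Y_{i+1}/Y_i$. This subspace
lies in $K(Y_{i+1})$.
\end{proof}

If $Y_{i+1}\ne Y_i$, then $\dim Y_{i+1}/Y_i>j$. So this happens at most $n/j$
times, and Lemma \ref{loss} gives
$$
\dim K-\dim K(Y_r)\ \le\ (2n+1)\,n/j+2jn\,.
$$
Assume that $\dim U_r<j$. Then $\dim Y_r^\perp\le3j$ by \eqref{ZY}. A matrix
from $K(Y_r)$ is determined by its restriction to $Y_r^\perp$, so
$\dim K(Y_r)\le3jn$. Therefore $\dim K\le3n^2/j+5jn=\Delta$, contrary to the
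hypothesis. Proposition \ref{prop matrices} is proved.
\hfill$\square$

\end{document}
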